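\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dual}[2]{\langle #1 , #2 \rangle}
\newcommand{\CN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}_0(E)}
\newcommand{\cF}{\mathcal{F}_0(E)}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}
\title[Equicontinuity of Transition Semigroups]{A Direct Proof of the Equicontinuity of Strictly Continuous Transition Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kunze's characterization of the semigroups on $C_b(E)$ that are continuous for the strict topology $\beta_0$, including their automatic quasi-equicontinuity. The theory of strong Mackey spaces is replaced by the construction of a single test function. We also show by an example that, for semigroups which are not positive, the hypothesis that all measures on $E$ are Radon must refer to Baire measures rather than Borel measures. On metric spaces the two versions coincide.
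\end{abstract}

\maketitle

\section*{Introduction}

The transition semigroup of a Markov process with state space $E$ is rarely strongly continuous on $C_b(E)$, but its orbits are often continuous for the strict topology $\beta_0$. To use the generation theory for semigroups on locally convex spaces, one needs equicontinuity as well. {\sc Kunze} \cite[Theorem 4.4]{kunze} showed that for a large class of spaces $E$ this follows from continuity, and he characterized $\beta_0$-continuity in terms of the generator and the transition kernels. For Polish spaces, local equicontinuity was found independently by {\sc Farkas} \cite{farkas}.

The proof in \cite{kunze} develops equicontinuity on abstract norming dual pairs, for the topology of uniform convergence on weakly compact sets and for an ordered variant of it. Four theorems of {\sc Sentilles} \cite[Theorems 4.5, 5.1, 5.3, 5.8]{sentilles} then connect these topologies with $\beta_0$. Later treatments also start from a structural property of the topology, which has to be established separately for $\beta_0$. {\sc Kraaij} \cite{kraaij} uses the strong Mackey property, while {\sc Kruse} and {\sc Schwenninger} \cite{ks} and {\sc Kruse} and {\sc Seifert} \cite{kse} use C-sequential spaces or the convex compactness property. Descriptions by tight kernels are also given by {\sc Goldys}, {\sc Nendel} and {\sc R\"ockner} \cite{gnr}.

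In this paper we prove the theorem by one cycle of implications, working with the kernels throughout. We use no result of \cite{kunze} and none of the four theorems of Sentilles. Besides basic analysis, the proof needs only the three textbook facts in Section 1.1.

The main difficulty is to pass from a weakly compact set of complex measures to their total variations. The statement needed, Lemma \ref{l.sign}, is classical; see {\sc Varadarajan} \cite{vara} and \cite[Theorem 4.5]{sentilles}. Results of this kind are usually reduced to Schur's theorem on $\ell^1$ by means of partitions of unity or disjointly supported functions, cf.\ {\sc Conway} \cite{conway} and \cite[Section 8.6]{bogachev}. We instead fix an accumulation point of the measures first, and then choose signs in a series with a telescoping majorant. This is a gliding hump argument, and the choice of signs is borrowed from {\sc Sokal}'s proof of the uniform boundedness principle \cite{sokal}. The remaining steps are direct forms of arguments from \cite{farkas, kunze, sentilles}.

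One hypothesis has to be made precise. For semigroups that are not positive, \cite[Theorem 4.4]{kunze} assumes that every measure on the \emph{Borel} $\sigma$-algebra is Radon, whereas the results of \cite{sentilles} invoked in its proof concern \emph{Baire} measures. With the Borel hypothesis taken literally, the theorem is false. We therefore prove it with the Baire hypothesis. This is no restriction for positive semigroups, nor if $E$ is metric or, more generally, paracompact.

Sections 1 and 2 contain the definitions and the properties of the Laplace transform that we need. Section 3 deals with tightness, and the main result, Theorem \ref{t.main}, is proved in Section 4. In Section 5 we shorten the argument further for Polish spaces and give the counterexample just mentioned.

\section{Preliminaries and Notation}

\subsection{Functions and measures}
Let $E$ be a completely regular Hausdorff space. We write $C_b(E)$ for the bounded continuous complex functions on $E$ with the supremum norm, and $\cM$ for the complex Radon measures with the norm $\|\mu\| = |\mu|(E)$. The pairing $\dual{f}{\mu} = \int f\,d\mu$ induces weak topologies $\sigma$ on $C_b(E)$ and $\sigma'$ on $\cM$. The notation $f_n \downarrow 0$ means that the functions $f_n \in C_b(E)$ are real and decrease pointwise to $0$.

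Let $\cF$ consist of the bounded functions $\varphi$ on $E$ such that, for each $\eps>0$, we have $|\varphi| \leq \eps$ outside some compact set. The seminorms
\[ p_\varphi(f) = \|\varphi f\|_\infty, \qquad \varphi \in \cF, \]
define the \emph{strict topology} $\beta_0$. Every $\beta_0$-continuous seminorm is dominated by one of them. We use the following standard facts.

\begin{itemize}
\item[(A)] If $\mu \in \cM$ and $0 \leq f \in C_b(E)$, then
\[ \dual{f}{|\mu|} = \sup\{ |\dual{g}{\mu}| : g \in C_b(E),\ |g| \leq f \}. \]
For $f = \one$ this says that $\cM$ embeds isometrically in $C_b(E)^*$. The general case is this one applied to the measure $f\mu$.
\item[(B)] The dual of $(C_b(E),\beta_0)$ is $\cM$, see \cite[Theorem 7.6.3]{jarchow}. By the Hahn--Banach theorem, a $\sigma$-dense subspace is thus $\beta_0$-dense.
\item[(C)] (Daniell--Stone) A positive linear functional $\Lambda$ on $C_b(E)$ such that $\Lambda f_n \to 0$ whenever $f_n \downarrow 0$ is integration against a finite positive Baire measure, see \cite[Section 7.10]{bogachev}.
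\end{itemize}
Here a \emph{Baire measure} is a measure on the $\sigma$-algebra generated by $C_b(E)$.

\subsection{Hypotheses on the state space}
A set $\cH \subset \cM$ is \emph{tight} if for each $\eps>0$ some compact $L \subset E$ satisfies $|\mu|(E\setminus L) \leq \eps$ for all $\mu \in \cH$. We call $E$ a \emph{T-space} if all $\sigma'$-compact sets of positive Radon measures are tight. For semigroups that are not positive we also need the condition
\begin{itemize}
\item[(R)] Every finite positive Baire measure on $E$ extends to a Radon measure.
\end{itemize}
If $E$ is metric, then Baire sets and Borel sets agree, so (R) says exactly that all finite Borel measures are Radon. The latter property still implies (R) if $E$ is normal and countably paracompact, because finite Baire measures then have Borel extensions \cite{marik}.

\section{Semigroups and their Laplace Transforms}

We adopt the terminology of \cite{kunze}.

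\begin{defn}
A \emph{semigroup of type} $(M,\omega)$ on $(C_b(E),\cM)$ is a family $\mathbf{T} = (T(t))_{t\geq 0}$ of $\sigma$-continuous linear operators on $C_b(E)$ with $T(0) = I$, $T(t+s) = T(t)T(s)$ and $\|T(t)\| \leq Me^{\omega t}$. It is \emph{integrable} if for $\Re\lambda > \omega$ there are $\sigma$-continuous operators $R(\lambda)$ with
\begin{equation}\label{eq.laplace}
\dual{R(\lambda)f}{\mu} = \int_0^\infty e^{-\lambda s}\dual{T(s)f}{\mu}\,ds
\end{equation}
for all $f \in C_b(E)$ and $\mu \in \cM$. If $R(\lambda) = (\lambda - A)^{-1}$ for a single-valued operator $A$, then $A$ is the \emph{generator} of $\mathbf{T}$.

The semigroup is \emph{$\beta_0$-continuous} if all orbits $t \mapsto T(t)f$ are. It is \emph{quasi-$\beta_0$-equicontinuous} if there is a real $\alpha$ such that each $\varphi \in \cF$ admits a $\psi \in \cF$ with
\begin{equation}\label{eq.equi}
p_\varphi(T(t)f) \leq e^{\alpha t}p_\psi(f) \qquad (t \geq 0,\ f \in C_b(E)).
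\end{equation}
\end{defn}

Being $\sigma$-continuous, $T(t)$ has an adjoint $T(t)'$ on $\cM$. Its \emph{kernel} $p_t(x,\cdot) := T(t)'\delta_x$ satisfies
\[ T(t)f(x) = \dual{f}{p_t(x,\cdot)}, \qquad \|p_t(x,\cdot)\| \leq Me^{\omega t}, \]
and consists of positive measures if $T(t)$ is positive. The next lemma is known from \cite[Section 2]{kunze}; we give a direct proof.

\begin{lem}\label{l.laplace}
Let $\mathbf{T}$ be an integrable semigroup.
\begin{itemize}
\item[(a)] The range $D$ of $R(\lambda)$ does not depend on $\lambda$, and the elements of $D$ have norm continuous orbits.
\item[(b)] If $T(t)f \to f$ pointwise as $t \downarrow 0$ for every $f \in C_b(E)$, then $\mathbf{T}$ has a generator, and its domain $D$ is $\sigma$-dense.
\end{itemize}
\end{lem}

\begin{proof}
Put $u(s) = \dual{T(s)f}{\mu}$. Applying \eqref{eq.laplace} to $T(t)'\mu$ gives
\begin{equation}\label{eq.tail}
e^{-\lambda t}\dual{T(t)R(\lambda)f}{\mu} = \int_t^\infty e^{-\lambda s}u(s)\,ds.
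\end{equation}

(a) Multiply \eqref{eq.tail} by $(\lambda-\kappa)e^{(\lambda-\kappa)t}$, where $\Re\kappa>\omega$, and integrate over $t \geq 0$. Fubini's theorem yields $(\lambda-\kappa)R(\kappa)R(\lambda) = R(\kappa)-R(\lambda)$. Hence all $R(\lambda)$ have the same range and the same null space. Taking $\mu = \delta_x$ in \eqref{eq.tail} shows that $t \mapsto e^{-\lambda t}T(t)R(\lambda)f$ is Lipschitz in norm, with constant $M\|f\|_\infty$.

(b) By dominated convergence, $u$ is continuous at $0$, and so
\[ \dual{\lambda R(\lambda)f}{\mu} = \int_0^\infty e^{-s}u(s/\lambda)\,ds \to \dual{f}{\mu} \qquad (\lambda \to \infty). \]
Thus $D$ is $\sigma$-dense and the common null space is trivial. By the resolvent identity, $A = \lambda - R(\lambda)^{-1}$ is independent of $\lambda$.
\end{proof}

\section{Tightness and Equicontinuity}

We begin with the central step.

\begin{lem}\label{l.sign}
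If $\cH \subset \cM$ is $\sigma'$-compact and $f_n \downarrow 0$, then
\[ \sup_{\mu \in \cH}\, \dual{f_n}{|\mu|} \to 0. \]
\end{lem}

\begin{proof}
The suprema decrease. Suppose that they all exceed $3\eps>0$. Since $\dual{f_n}{|\mu|} \to 0$ for each fixed $\mu$, we can pass to a subsequence of $(f_n)$ and find $\mu_n \in \cH$ with
\[ \dual{f_n}{|\mu_n|} > 3\eps, \qquad \dual{f_{n+1}}{|\mu_n|} < \eps. \]
By (A) there are $g_n \in C_b(E)$ with $|g_n| \leq f_n - f_{n+1}$ and $|\dual{g_n}{\mu_n}| > 2\eps$.

Let $\mu \in \cH$ be an accumulation point of the sequence $(\mu_n)$. Put $h_1 = 0$ and $h_{n+1} = h_n \pm g_n$, with the sign chosen so that
\begin{equation}\label{eq.sign}
|\dual{h_{n+1}}{\mu_n} - \dual{h_n}{\mu}| = |\dual{h_n}{\mu_n-\mu} \pm \dual{g_n}{\mu_n}| > 2\eps.
\end{equation}
This is possible because $\max\{|a+b|,|a-b|\} \geq |b|$ for complex $a,b$.

By telescoping, $h_n$ converges pointwise to a bounded function $h$ with $|h-h_n| \leq f_n$. This function is continuous: for each $\delta>0$ the open sets $\{f_n<\delta\}$ cover $E$, and on the $n$-th of them $h$ is within $\delta$ of the continuous function $h_n$. Replacing $h_{n+1}$ and $h_n$ by $h$ on the left of \eqref{eq.sign}, we get
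\[ |\dual{h}{\mu_n-\mu}| > 2\eps - \dual{f_{n+1}}{|\mu_n|} - \dual{f_n}{|\mu|} > \eps - \dual{f_n}{|\mu|}. \]
The right-hand side tends to $\eps$, so $\mu$ is not an accumulation point of $(\mu_n)$. This is a contradiction.
\end{proof}

\begin{prop}\label{p.tight}
If $E$ is a T-space satisfying {\rm (R)}, then every bounded $\sigma'$-compact set $\cH \subset \cM$ is tight.
\end{prop}

\begin{proof}
The weak$^*$ closure $\mathcal{P}$ of $\{|\mu| : \mu \in \cH\}$ in $C_b(E)^*$ is compact by the Banach--Alaoglu theorem. Every $\Lambda \in \mathcal{P}$ is positive, and Lemma \ref{l.sign} gives $\Lambda f_n \to 0$ whenever $f_n \downarrow 0$. By (C) and (R), $\Lambda$ is given by a positive Radon measure. So $\mathcal{P}$ is a $\sigma'$-compact set of positive Radon measures. As $E$ is a T-space, $\mathcal{P}$ is tight, and hence so is $\cH$.
\end{proof}

Tightness is turned into an estimate by the usual construction of a weight, cf.\ \cite[Theorem 5.1]{sentilles}.

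\begin{lem}\label{l.weight}
If $\cH \subset \cM$ is bounded and tight, then there is $\psi \in \cF$ with $|\dual{f}{\mu}| \leq p_\psi(f)$ for all $f \in C_b(E)$ and $\mu \in \cH$.
\end{lem}

\begin{proof}
By scaling we may assume that $\|\mu\| \leq 1/4$ on $\cH$. Choose compact sets $\emptyset = L_0 \subset L_1 \subset \cdots$ with $|\mu|(E\setminus L_{n-1}) \leq 4^{-n}$ for all $\mu \in \cH$ and $n \geq 1$. Then $\psi = \sum_{n\geq 1}2^{-n}\one_{L_n}$ belongs to $\cF$, and $|f| \leq 2^np_\psi(f)$ on $L_n$. Therefore
\[ |\dual{f}{\mu}| \leq \sum_{n\geq 1}\int_{L_n\setminus L_{n-1}}|f|\,d|\mu| \leq \sum_{n \geq 1}4^{-n}2^np_\psi(f) = p_\psi(f). \qedhere \]
\end{proof}

\section{Application to Transition Semigroups}

We can now prove Kunze's theorem.

\begin{thm}\label{t.main}
Let $\mathbf{T}$ be an integrable semigroup of type $(M,\omega)$ on the pair $(C_b(E),\cM)$, where $E$ is a T-space. Suppose that $\mathbf{T}$ is positive or that $E$ satisfies {\rm (R)}. Among the following assertions, {\rm (2)--(5)} are equivalent and follow from {\rm (1)}.
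\begin{enumerate}
\item For each $f \in C_b(E)$, the function $(t,x) \mapsto T(t)f(x)$ is continuous on $[0,\infty)\times E$.
\item For each $f \in C_b(E)$ and $s \geq 0$, $T(t)f$ tends to $T(s)f$ uniformly on compact sets as $t \to s$.
\item $\mathbf{T}$ is $\beta_0$-continuous.
\item $\mathbf{T}$ is $\beta_0$-continuous and quasi-$\beta_0$-equicontinuous.
\item $\mathbf{T}$ has a generator with $\sigma$-dense domain, and the set
\[ \{p_t(x,\cdot) : 0 \leq t \leq t_0,\ x \in K\} \]
is tight for every $t_0>0$ and every compact $K \subset E$.
\end{enumerate}
If $E$ is locally compact or metric, then {\rm (1)} is equivalent to the others. In {\rm (4)}, any $\alpha>\omega$ can be used.
\end{thm}

\begin{proof}
We first note that (2) makes $(t,x) \mapsto T(t)f(x)$ continuous on $[0,\infty)\times K$ for every compact $K$, since for $x,y \in K$
\begin{equation}\label{eq.joint}
|T(t)f(y)-T(s)f(x)| \leq \sup_K|T(t)f-T(s)f| + |T(s)f(y)-T(s)f(x)|.
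\end{equation}

(2) $\Rightarrow$ (5): Lemma \ref{l.laplace}(b) provides the generator. By \eqref{eq.joint}, the map $(t,x) \mapsto p_t(x,\cdot)$ is $\sigma'$-continuous on $[0,t_0]\times K$. Its image, which is bounded, is therefore $\sigma'$-compact. It is tight by the definition of a T-space if $\mathbf{T}$ is positive, and by Proposition \ref{p.tight} if (R) holds.

(5) $\Rightarrow$ (4): Fix $\alpha>\omega$ and $\varphi \in \cF$, and consider the measures
\[ \mu_{t,x} = e^{-\alpha t}\varphi(x)\,p_t(x,\cdot) \qquad (t \geq 0,\ x \in E). \]
We have $\|\mu_{t,x}\| \leq Me^{(\omega-\alpha)t}|\varphi(x)|$. So the family is bounded and, given $\eps>0$, we have $\|\mu_{t,x}\| \leq \eps$ for $(t,x)$ outside some compact set $[0,t_0]\times K$. On that set the factor $e^{-\alpha t}\varphi(x)$ is bounded, so the remaining measures form a tight set by (5). Hence the whole family is tight. Lemma \ref{l.weight} gives $\psi \in \cF$ with $|\dual{f}{\mu_{t,x}}| \leq p_\psi(f)$ for all $t$, $x$ and $f$, and this is \eqref{eq.equi}.

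Now let $f \in C_b(E)$. By (5) and (B), there are $f_n \in D$ with $p_\psi(f-f_n) \to 0$. Their orbits are norm continuous by Lemma \ref{l.laplace}(a). By \eqref{eq.equi} they converge to the orbit of $f$ in the seminorm $p_\varphi$, locally uniformly in $t$. Thus the orbit of $f$ is continuous for $p_\varphi$, and $\varphi$ was arbitrary.

(4) $\Rightarrow$ (3) $\Rightarrow$ (2): The first implication is trivial. For the second, take $\varphi = \one_K$.

(1) $\Rightarrow$ (2): The set of all $(t,x)$ with $|T(t)f(x)-T(s)f(x)|<\eps$ is open and contains $\{s\}\times K$. For compact $K$, it therefore contains $U \times K$ for some neighborhood $U$ of $s$.

(2) $\Rightarrow$ (1): If $E$ is locally compact, use \eqref{eq.joint} with a compact neighborhood $K$ of $x$. If $E$ is metric, sequential continuity suffices, and we let $K$ consist of a convergent sequence and its limit.
\end{proof}

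\begin{rem}
As in \cite{kunze}, integrability is not needed for the relations among (1)--(4). Indeed, we derived \eqref{eq.equi} from (2) without using $R(\lambda)$. Moreover, (2) implies (3) directly: if $|\varphi| \leq \eps$ outside $K$, apply the inequality $p_\varphi(g) \leq \|\varphi\|_\infty\sup_K|g| + \eps\|g\|_\infty$ to $g = T(t)f-T(s)f$.
\end{rem}

\section{Examples}

\subsection{Polish spaces}
Let $(E,\rho)$ be a complete metric space with a dense sequence $(x_n)$. Here Lemma \ref{l.sign} shows directly that every $\sigma'$-compact set $\cH$ is tight. The functions
\[ f_n(x) = \min\{1,\rho(x,x_1),\dots,\rho(x,x_n)\} \]
decrease to $0$. Given $\eps>0$, we can thus choose $n_k$ with $\dual{f_{n_k}}{|\mu|} \leq 4^{-k}\eps$ for all $\mu \in \cH$. The set $L = \bigcap_{k\geq 1}\{f_{n_k} \leq 2^{-k}\}$ is closed and totally bounded, hence compact, and
\[ |\mu|(E\setminus L) \leq \sum_{k \geq 1}2^k4^{-k}\eps = \eps \qquad (\mu \in \cH). \]
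The T-space property and (R) were used only to obtain this tightness. For Polish spaces, Theorem \ref{t.main} therefore follows without Prokhorov's theorem, the Banach--Alaoglu theorem or (C).

\subsection{Borel measures do not suffice}
We show that (R) cannot be replaced by the Borel hypothesis printed in \cite[Theorem 4.4]{kunze}. The state space is Thomas's plank, see \cite{steen}. The idea of exponentiating a bounded operator that is not $\beta_0$-continuous comes from \cite[Section 4]{farkas}; in our case the operator must also be $\sigma$-continuous.

\begin{prop}
There is a locally compact T-space $E$ on which every finite Borel measure is Radon, and an integrable semigroup on $(C_b(E),\cM)$ that satisfies {\rm (1)--(3)} of Theorem \ref{t.main}, but neither {\rm (4)} nor {\rm (5)}.
\end{prop}

\begin{proof}
Let $S$ be a discrete space of cardinality $\aleph_1$. Using the one-point compactifications of $S$ and $\CN$, put
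\[ E = \big((S\cup\{\infty\})\times(\CN\cup\{\infty\})\big)\setminus\{(\infty,\infty)\}. \]
This space is locally compact. It is thus a T-space: on a $\sigma'$-compact set of positive measures, apply Dini's theorem to the decreasing net of functions $\mu \mapsto \dual{\one-u}{\mu}$, where $u : E \to [0,1]$ is continuous with compact support.

The points of $S\times\CN$ are isolated, and the other points form a closed discrete subspace. Hence every subset of $E$ is a Borel set. By Ulam's theorem \cite{ulam}, a finite measure defined on all subsets of a set of cardinality $\aleph_1$ is concentrated on a countable set. So every finite Borel measure on $E$ is Radon.

Put $x_n = (\infty,n)$ and let $f \in C_b(E)$. For each $n$, we have $f(s,n) = f(x_n)$ for all but countably many $s \in S$. Some $s$ satisfies this for all $n$, and so $f(x_n)$ converges, namely to $f(s,\infty)$. Now fix $s_0 \in S$, put $y_n = (s_0,n)$ and define
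\[ Nf = \sum_{n}\big(f(x_n)-f(x_{n+1})\big)\one_{\{y_n\}}. \]
The coefficients tend to $0$ and the points $y_n$ are isolated, so $Nf \in C_b(E)$. The operator $N$ is $\sigma$-continuous, with adjoint
\[ N'\mu = \sum_n\mu(\{y_n\})(\delta_{x_n}-\delta_{x_{n+1}}). \]
Moreover $\|N\| \leq 2$, and $N^2 = 0$ because $Nf$ vanishes at every $x_n$. Thus $T(t) = I+tN$ defines an integrable semigroup of type $(1,2)$, with $R(\lambda) = \lambda^{-1}I+\lambda^{-2}N$. It is continuous in operator norm, so (1)--(3) hold.

The compact set $K = \{s_0\}\times(\CN\cup\{\infty\})$ contains all $y_n$, and
\[ p_1(y_n,\cdot) = \delta_{y_n}+\delta_{x_n}-\delta_{x_{n+1}}. \]
A compact set contains only finitely many $x_n$, so (5) fails. Finally, let $\psi \in \cF$. Choose a compact $L \supset K$ with $|\psi| \leq 1/2$ outside $L$, and an $n$ with $x_n \notin L$. Let $f : E \to [0,1]$ be continuous with $f(x_n) = 1$ and $f = 0$ on $L\cup\{x_{n+1}\}$. Then $p_\psi(f) \leq 1/2$, whereas $T(1)f(y_n) = 1$. Hence no $p_\psi$ dominates the seminorm $f \mapsto \sup_K|T(1)f|$. So $T(1)$ is not $\beta_0$-continuous, and (4) fails.
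\end{proof}

\begin{thebibliography}{99}

\bibitem{bogachev} V.~I. Bogachev, \emph{Measure Theory}, Vol.~II, Springer, Berlin, 2007.

\bibitem{conway} J.~B. Conway, \emph{The strict topology and compactness in the space of measures. II}, Trans. Amer. Math. Soc. \textbf{126} (1967), 474--486.

\bibitem{farkas} B. Farkas, \emph{Adjoint bi-continuous semigroups and semigroups on the space of measures}, Czechoslovak Math. J. \textbf{61} (2011), 309--322; arXiv:0805.4280.

\bibitem{gnr} B. Goldys, M. Nendel and M. R\"ockner, \emph{Operator semigroups in the mixed topology and the infinitesimal description of Markov processes}, arXiv:2204.07484.

\bibitem{jarchow} H. Jarchow, \emph{Locally Convex Spaces}, Teubner, Stuttgart, 1981.

\bibitem{kraaij} R. Kraaij, \emph{Strongly continuous and locally equi-continuous semigroups on locally convex spaces}, Semigroup Forum \textbf{92} (2016), 158--185; arXiv:1404.2035.

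\bibitem{ks} K. Kruse and F.~L. Schwenninger, \emph{On equicontinuity and tightness of bi-continuous semigroups}, J. Math. Anal. Appl. \textbf{509} (2022); arXiv:2110.01244.

\bibitem{kse} K. Kruse and C. Seifert, \emph{Strongly continuous and locally equicontinuous families of operators and their relation to bi-continuity}, arXiv:2604.13607.

\bibitem{kunze} M. Kunze, \emph{Continuity and equicontinuity of transition semigroups}, arXiv:0903.1001 (2009). Statements and numbering refer to this preprint.

\bibitem{marik} J. Ma\v{r}\'{\i}k, \emph{The Baire and Borel measure}, Czechoslovak Math. J. \textbf{7} (1957), 248--253.

\bibitem{sentilles} F.~D. Sentilles, \emph{Bounded continuous functions on a completely regular space}, Trans. Amer. Math. Soc. \textbf{168} (1972), 311--336.

\bibitem{sokal} A.~D. Sokal, \emph{A really simple elementary proof of the uniform boundedness theorem}, Amer. Math. Monthly \textbf{118} (2011), 450--452; arXiv:1005.1585.

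\bibitem{steen} L.~A. Steen and J.~A. Seebach, Jr., \emph{Counterexamples in Topology}, 2nd ed., Springer, New York, 1978.

\bibitem{ulam} S. Ulam, \emph{Zur Masstheorie in der allgemeinen Mengenlehre}, Fund. Math. \textbf{16} (1930), 140--150.

\bibitem{vara} V.~S. Varadarajan, \emph{Measures on topological spaces}, Amer. Math. Soc. Transl. (2) \textbf{48} (1965), 161--228.

\end{thebibliography}

\end{document}
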